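\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Regularization without a sparsity equation:\\ two-sided error rates}
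\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error of the procedure
\[
\hat t\in\argmin_{t\in T}\Big(\frac1N\sum_{i=1}^N(Y_i-\inr{t,X_i})^2+\lambda\Psi(t)\Big)
\]
for any closed convex set $T$, any convex penalty $\Psi$, any $\lambda\ge0$ and any target vector. The design is subgaussian. The noise has two moments and may depend on the design.

We determine the worst-case error over all such distributions, up to constants and at every confidence level, as long as it is below the noise level. It is governed by the behaviour of the proximal map of $\lambda\Psi$ on convex sets of large Gaussian measure. A second parameter determines the error above the noise level when $\lambda(\Psi(t^*)-\inf_T\Psi)$ is at most the variance of the noise.

One ingredient is a multiplier inequality in which the Gaussian mean width is multiplied only by the $L_2$ norm of the noise. As an application we obtain sharp rates for the LASSO, SLOPE and trace norm regularization with no sparsity assumption.
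\end{abstract}

\section{Introduction}\label{sec:intro}
A regularization procedure is specified by a class, a penalty and a parameter $\lambda$. One would like to read its error off these objects, and to know that the answer cannot be improved.

Let $T\subset\R^d$ be closed and convex, let $\Psi:\R^d\to\R$ be convex and let $\lambda\ge0$. Given independent copies $(X_i,Y_i)_{i=1}^N$ of a pair $(X,Y)\in\R^d\times\R$, set
\[
\hat t\in\argmin_{t\in T}\Big(\frac1N\sum_{i=1}^N(Y_i-\inr{t,X_i})^2+\lambda\Psi(t)\Big).
\]
We assume that minimizers exist, and all our statements apply to every minimizer. The aim is to estimate the minimizer $t^*$ of the risk $\E(Y-\inr{t,X})^2$. The noise is $\xi=Y-\inr{t^*,X}$.

\vskip0.3cm
Lecu\'e and Mendelson \cite[Theorem 3.2]{LM} gave a general upper estimate when $\Psi$ is a norm. Let $r(\rho)$ be the critical level of the learning problem in the $\Psi$-ball of radius $\rho$ around $t^*$. Suppose that $\rho$ solves their \emph{sparsity equation} $\Delta(\rho)\ge4\rho/5$, which asks for many norming functionals near $t^*$, and that $\lambda\sim r^2(\rho)/\rho$. Then the error is at most $r(\rho)$. They evaluated this bound for subgaussian designs and $\xi\in L_q$, $q>2$.

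That theorem gives a sufficient condition, and the resulting rate can be far from the truth. For instance, a part of $t^*$ that is not sparse is paid for in the norm $\Psi$, which may be much larger than its Euclidean norm. Here we replace the sparsity equation by a parameter that is both an upper and a lower bound. We also allow $q=2$ and identify the dependence on the confidence level.

\begin{Definition}
Fix $t^*\in T$. Let $\cD(L,\sigma)$ be the set of distributions of $(X,Y)$ for which
\begin{itemize}
\item $X$ is isotropic and $L$-subgaussian: $\E\inr{X,h}^2=|h|^2$ and $\|\inr{X,h}\|_{L_q}\le L\sqrt q\,|h|$ for all $h\in\R^d$ and $q\ge2$;
\item $\xi=Y-\inr{t^*,X}$ satisfies $\E\xi X=0$ and $\|\xi\|_{L_2}\le\sigma$.
\end{itemize}
\end{Definition}
Here $|\cdot|$ is the Euclidean norm. The condition $\E\xi X=0$ says that $t^*$ minimizes the risk in $\R^d$; no independence is assumed. Isotropy is only a choice of coordinates, because a linear change of variables preserves the convexity of $T$ and $\Psi$.

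We measure the error both in $L_2$ and on the sample:
\[
\err(\hat t)=|\hat t-t^*|+\|\hat t-t^*\|_N,\qquad\text{where}\qquad\|h\|_N^2=\frac1N\sum_{i=1}^N\inr{X_i,h}^2 .
\]
The \emph{worst-case error} $\cE$ is the smallest number such that $Pr(\err(\hat t)>\cE)\le\delta$ for every distribution in $\cD(L,\sigma)$. It depends on $T,\Psi,\lambda$ and $t^*$: only the distribution is chosen adversarially.

\vskip0.3cm
Our parameter is defined through the denoising problem that has the same penalty. Put
\[
\cP(y)=\argmin_{t\in T}\big(|t-y|^2+\lambda\Psi(t)\big)\qquad\text{and}\qquad u(z)=\cP(t^*+z)-t^* .
\]
Thus $u(z)$ is the error caused by a perturbation $z$ of $t^*$, and $u(0)$ is the bias.

\begin{Definition}\label{def:r}
Let $\cK(\eta)$ be the family of compact, convex, centrally symmetric subsets of $\R^d$ of standard Gaussian measure at least $1-\eta$. For $s>0$ put $\tau=s/\sqrt N$,
\[
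e_s(w)=\max\Big\{|u(\tau w)|,\ \frac{|\inr{w,u(\tau w)}|}{\sqrt N}\Big\}
\qquad\text{and}\qquad
r_*(s,\eta)=\inf_{K\in\cK(\eta)}\ \sup_{w\in K}e_s(w).
\]
Define $r_0(s,\eta)\le r_*(s,\eta)$ in the same way, with $|u(\tau w)|$ in place of $e_s(w)$.
\end{Definition}
The second term in $e_s$ is the correlation between the perturbation and the error. For a Gaussian $w$, the mean of $\inr{w,u(\tau w)}/\sqrt N$ is $s/N$ times the number of degrees of freedom of the denoiser, so this term is often of lower order.

\vskip0.3cm
{\bf The main result (Theorem \ref{thm:main}) is that for all $T,\Psi,\lambda,t^*,N,\sigma$ and $\delta\le1/128$, with $\sigma_\delta=\sigma/\sqrt\delta$,
\[
\tfrac1{48}\min\big\{r_*(\sigma_\delta/6,\delta/N),\sigma_\delta\big\}\ \le\ \min\{\cE,\sigma_\delta\}\ \le\ c\min\big\{r_*(c'\sigma_\delta,\delta/N),\sigma_\delta\big\}.
\]
Here $L$ is at least an absolute constant, and $c,c'$ depend only on $L$.}
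\vskip0.3cm

Theorem \ref{thm:above} complements this by determining $\max\{\cE,\sigma\}$, for fixed $\delta$, whenever $\lambda(\Psi(t^*)-\inf_T\Psi)\le\sigma^2$. In that range, which includes empirical risk minimization in every convex set, $\cE$ is therefore known for all $N$ and $d$. The sparsity equation can also be removed in the full small-ball generality of \cite{LM}, though there we only have an upper bound (Proposition \ref{prop:smallball}).

\vskip0.3cm
Let us state the outcome in the three examples of \cite{LM}. In each, $T$ is the whole space and $b=|u(0)|$ is the size of the bias.

\medskip\noindent{\bf The LASSO.} $\Psi(t)=\|t\|_1$, $\omega=\sqrt{\log(ed)}$ and $b^2=\sum_j\min\{(t_j^*)^2,\lambda^2/4\}$.

\medskip\noindent{\bf SLOPE.} $\Psi(t)=\sum_j\sqrt{\log(ed/j)}\,t_j^\sharp$, $\omega=1$ and
\begin{equation}\label{eq:slopebias}
b^2\sim\min_{0\le k\le d}\Big(\sum_{j>k}\big((t^*)_j^\sharp\big)^2+\lambda^2k\log(ed/k)\Big).
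\end{equation}

\noindent{\bf Trace norm regularization.} $\Psi$ is the trace norm on $\R^{m\times n}$, $\omega=\sqrt{m+n}$ and $b^2=\sum_j\min\{s_j^2,\lambda^2/4\}$, where the $s_j$ are the singular values of $t^*$.

\begin{Theorem}\label{thm:examples}
For $L\ge L_0$, an absolute constant, there are $c_1,c_2,c_3,c_4>0$ depending only on $L$ for which the following holds in each of the three examples. Let $0<\delta\le1/128$, let $t^*$ be arbitrary, and assume that
\[
\lambda\ge c_1\frac{\omega\sigma_\delta}{\sqrt N}\qquad\text{and}\qquad \rho:=b+\sigma_\delta\sqrt{\frac{\log(N/\delta)}N}\le c_2\sigma_\delta .
\]
Then, for every distribution in $\cD(L,\sigma)$, $\err(\hat t)\le c_3\rho$ with probability at least $1-\delta$. If $\cP(t^*)\ne0$, there is a distribution in $\cD(L,\sigma)$ for which $|\hat t-t^*|\ge c_4\rho$ with probability larger than $\delta$.
\end{Theorem}

For example, let $t^*$ be $k$-sparse, fix $\delta$ and take the smallest admissible $\lambda$. SLOPE then has squared error $\lesssim\sigma^2(k\log(ed/k)+\log N)/N$ under a bare variance assumption. The term $\log N$ is necessary in general. It disappears when $\xi^2\log_+|\xi|$ is integrable (Remark \ref{rem:variants}).

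\vskip0.3cm
Let us compare with earlier work. Two-sided estimates for general convex constraints or penalties are known for a fixed design with Gaussian noise \cite{Cha,Bel}; see also \cite{vdGW}, and \cite{Sha} for explicit rates in particular convex sets. For a Gaussian design with independent noise, the error is described asymptotically by a Gaussian denoising problem \cite{TAH,Han}. The closest non-asymptotic result that we know is due to Lecu\'e and Shang \cite{LS}. They give matching bounds for the LASSO with an arbitrary signal and a wide range of $\lambda$, for Gaussian design and independent Gaussian noise, and the bias $b$ appears in their rate.

These results describe one distribution and are not contained in ours. Conversely, they do not predict what happens in the setting of \cite{LM}: Remark \ref{rem:convex} shows that $\cE$ can be much larger than the Gaussian denoising error. For subgaussian designs, the upper bounds of \cite{LM} were refined for particular norms and subgaussian noise in \cite{BLT,Tho}. We are not aware of a previous two-sided estimate in that setting that covers all convex penalties.

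On the probabilistic side, Mendelson's multiplier inequality \cite{Men16} allows dependent noise and gives a bound of order $\|\xi\|_{L_q}\ell_*(V)$ for $q>2$. Han and Wellner \cite{HW} treat heavy-tailed noise that is independent of the design. Theorem \ref{thm:mult} below allows dependence and has leading term $\|\xi\|_{L_2}\ell_*(V)$. Its proof rests on van Handel's comparison theorem \cite{vH}, which builds on an idea of Liu \cite{Liu}, and on Talagrand's transportation inequality \cite{Tal}.

\subsection{Notation}
The letters $c,C$ denote positive absolute constants that may change from line to line; $\lesssim$ and $\sim$ hide such constants. $B$ is the Euclidean unit ball, $G$ is a standard Gaussian vector and $\gamma$ is its law. For a bounded set $V$, $\ell_*(V)=\E\sup_{v\in V}\inr{G,v}$ and $\rad(V)=\sup_{v\in V}|v|$. The polar of $K$ is $K^\circ$. We write $(x_j^\sharp)$ for the non-increasing rearrangement of $(|x_j|)$, and $\eps,\eps_i$ for independent random signs. $P_N$ is the empirical mean.

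\section{Preliminaries: the regularized functional}\label{sec:prelim}
Put $\Phi(h)=\frac\lambda2(\Psi(t^*+h)-\Psi(t^*))$ if $t^*+h\in T$, and $\Phi(h)=+\infty$ otherwise. Then $\hat h=\hat t-t^*$ minimizes
\[
J(h)=\tfrac12P_N(\xi-\inr{X,h})^2+\Phi(h),
\]
and $u(z)$ minimizes $\frac12|h-z|^2+\Phi(h)$. With $Z=P_N\xi X$ and $\hat\Sigma=P_NXX^\top$, these minimizers are characterized by
\begin{equation}\label{eq:kkt}
Z-\hat\Sigma\hat h\in\partial\Phi(\hat h)\qquad\text{and}\qquad z-u(z)\in\partial\Phi(u(z)).
\end{equation}
We use three standard facts \cite{BC}. The subdifferential is monotone: $\inr{g-g',h-h'}\ge0$ if $g\in\partial\Phi(h)$ and $g'\in\partial\Phi(h')$. The map $u$ is $1$-Lipschitz. Finally, $u$ is the gradient of the convex function $M(z)=\sup_h(\inr{z,h}-\frac12|h|^2-\Phi(h))$.

\begin{Lemma}\label{lem:K}
If $\eta\le1/2$ and $K\in\cK(\eta)$, then $K\supset c\sqrt{\log(1/\eta)}\,B$. Moreover, $\rad(K^\circ)\le C/\sqrt{\log(1/\eta)}$ and $\ell_*(K^\circ)\le C$.
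\end{Lemma}
\proof If $x\notin K$, then $K$ lies in a symmetric slab of half-width less than $|x|$. Hence $Pr(|G_1|\ge|x|)\le\eta$, which gives the first two claims. The gauge of $K$ is therefore $C$-Lipschitz, and its Gaussian median is at most $1$. By Gaussian concentration its mean, which is $\ell_*(K^\circ)$, is at most $C$.
\endproof

\subsection{The multiplier component}
\begin{Theorem}\label{thm:mult}
Let $X$ be isotropic and $L$-subgaussian, and let $\xi$ be any random variable with $\|\xi\|_{L_2}\le\sigma$. Put $\Lambda^2=\sigma^2+\E\,\xi^2\log_+(\xi^2/\sigma^2)$. For a bounded symmetric set $V\subset\R^d$ let
\[
W=\sup_{v\in V}\frac1{\sqrt N}\sum_{i=1}^N\big(\xi_i\inr{X_i,v}-\E\xi\inr{X,v}\big).
\]
Then
\begin{equation}\label{eq:mult1}
\|W\|_{L_2}\le CL\big(\sigma\ell_*(V)+\Lambda\rad(V)\big).
\end{equation}
Moreover, even if $\Lambda=\infty$, for every $0<\delta<1$ one has with probability at least $1-\delta$
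\begin{equation}\label{eq:mult2}
W\le\frac{CL\sigma}{\sqrt\delta}\Big(\ell_*(V)+\rad(V)\sqrt{\log(eN/\delta)}\Big).
\end{equation}
\end{Theorem}

The proof uses the following two results.
\begin{itemize}
\item \cite[Corollary 1.2]{vH}. If $X'$ is centred and $Pr(|\inr{X',v}|>x)\le2e^{-x^2/2}$ for all unit vectors $v$ and all $x\ge0$, then $X'$ can be coupled with $G$ so that $X'=c\,\E(G|X')$, where $c$ is an absolute constant.
\item \cite{Tal}. Every probability measure $\nu$ on $\R^d$ can be coupled with $\gamma$ so that the mean squared Euclidean distance is at most $2\int\log(d\nu/d\gamma)\,d\nu$.
\end{itemize}

\proof Write $\|x\|=\sup_{v\in V}\inr{x,v}$, so that $\|x\|\le\rad(V)|x|$. Let $E_0=\{|\xi|\le\sigma\}$, and $E_k=\{2^{k-1}\sigma<|\xi|\le2^k\sigma\}$ for $k\ge1$. Put $p_k=Pr(E_k)$ and let $\zeta=2^k\sigma$ on $E_k$. Then $|\xi|\le\zeta$ and $\E\zeta^2\le5\sigma^2$. By symmetrization and the contraction principle,
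\[
N\,\E W^2\le4\,\E\Big\|\sum_i\eps_i\zeta_iX_i\Big\|^2 .
\]
The right-hand side does not change if $X$ is multiplied by an independent sign, so we may assume that $X$ is centred. By the first result above, there is a coupling with $X=c'L\,\E(G|X)$ for an absolute constant $c'$. We take $G$ and $\zeta$ to be conditionally independent given $X$, so that also $X=c'L\,\E(G|X,\zeta)$. Taking independent copies and using Jensen's inequality,
\begin{equation}\label{eq:jensen}
N\,\E W^2\le CL^2\,\E\Big\|\sum_i\eps_i\zeta_iG_i\Big\|^2 .
\end{equation}

Here $G_i$ still depends on $\zeta_i$. However, the law of $G$ conditioned on $\zeta=2^k\sigma$ has density at most $1/p_k$ with respect to $\gamma$. Apply the second result to each of these conditional laws. This gives $G=G'+U$, where $G'$ is standard Gaussian conditionally on every value of $\zeta$, and
\[
\E\big(|U|^2\,\big|\,\zeta=2^k\sigma\big)\le2\log(1/p_k).
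\]
In particular $G'$ is independent of $\zeta$. Hence, using the Gaussian Poincar\'e inequality,
\[
\E\Big\|\sum_i\eps_i\zeta_iG_i'\Big\|^2=N\,\E\zeta^2\,\E\|G\|^2\le5N\sigma^2\big(\ell_*^2(V)+\rad^2(V)\big).
\]
The remaining part is estimated in the Euclidean norm:
\[
\E\Big\|\sum_i\eps_i\zeta_iU_i\Big\|^2\le N\rad^2(V)\,\E\zeta^2|U|^2\le2N\rad^2(V)\,\sigma^2\sum_{k\ge0}4^kp_k\log(1/p_k).
\]
Use $p\log(1/p)\le p\log(1/q)+q$ with $q=8^{-k}$. On $E_k$, $k\ge1$, one has $4^k\le4\xi^2/\sigma^2$ and $k\le1+\log_+(\xi^2/\sigma^2)$. Therefore
\[
\sigma^2\sum_{k\ge0}4^kp_k\log(1/p_k)\le\sigma^2\Big(2+\log8\sum_{k\ge1}k4^kp_k\Big)\le C\Lambda^2 .
\]
Together with \eqref{eq:jensen} this proves \eqref{eq:mult1}.

For \eqref{eq:mult2}, let $E=\{|\xi|>\sigma\sqrt{2N/\delta}\}$ and $\xi'=\xi1_{E^c}$. Since $Pr(E)\le\delta/2N$, with probability at least $1-\delta/2$ one has $\xi_i'=\xi_i$ for all $i$. The value of $\Lambda^2$ for $\xi'$ is at most $\sigma^2(1+\log(2N/\delta))$, so \eqref{eq:mult1} and Chebyshev's inequality give the required bound for $\xi'$ with probability at least $1-\delta/2$. It remains to compare the means. With $q=2+\log(2N/\delta)$, H\"older's inequality gives
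\[
\sqrt N\,|\E\xi\inr{X,v}1_E|\le\sqrt N\,\sigma\,\|\inr{X,v}\|_{L_q}\Big(\frac\delta{2N}\Big)^{\frac12-\frac1q}\le CL\sigma|v|\sqrt{\delta\log(eN/\delta)} .
\]
\endproof

Both terms in \eqref{eq:mult1} are needed, already for a Gaussian $X$. For the first, take $\xi=\eps\sigma$. For the second, take $d=1$ and let $\xi$ be an independent sign times a non-decreasing function of $|X|$, with $\sigma=\|\xi\|_{L_2}$.

\subsection{The quadratic component}
We use the matrix deviation inequality \cite[Theorem 1.4]{LMPV}. If $X$ is isotropic and $L$-subgaussian, $V$ is bounded and $0\in V$, then with probability at least $1-2e^{-x^2}$,
\begin{equation}\label{eq:quad}
\sup_{h\in V}\big|\|h\|_N-|h|\big|\le\frac{CL^2}{\sqrt N}\big(\ell_*(V)+x\rad(V)\big).
\end{equation}

\section{The main result}\label{sec:main}
\begin{Theorem}\label{thm:main}
There is an absolute constant $L_0$, and for every $L$ there are $c_1,c_2,c_3>0$ depending only on $L$, for which the following holds. Let $\sigma>0$, $0<\delta\le1/128$, $\sigma_\delta=\sigma/\sqrt\delta$ and $\eta=\delta/N$.
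\begin{enumerate}
\item[(a)] If $s\ge c_1\sigma_\delta$ and $r_*(s,\eta)\le c_2s$, then for every distribution in $\cD(L,\sigma)$, with probability at least $1-\delta$,
\[
\err(\hat t)\le c_3\,r_*(s,\eta).
\]
\item[(b)] Let $s=\sigma_\delta/6$. There is a distribution in $\cD(L_0,\sigma)$ for which, with probability larger than $\delta$,
\[
\err(\hat t)\ge\tfrac18\min\{r_*(s,\eta),s\}.
\]
\item[(c)] If $s=\sigma_\delta/6$ and $r_*(s,\eta)<s$, there is a distribution in $\cD(L_0,\sigma)$ for which, with probability larger than $\delta$, $|\hat t-t^*|\ge r_0(s,2\eta)/8$.
\end{enumerate}
\end{Theorem}
The display in the introduction follows from (b) and from (a) with $s=c_1\sigma_\delta$. Larger values of $s$ may be used in (a), so that part also applies to problems with little or no noise.

\subsection{The upper estimate}
The usual argument compares $\hat h$ with $0$. We compare it with a value $u(z)$ of the denoiser, where $z$ is chosen so that $\hat h-u(z)$ has small complexity.

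Fix $K\in\cK(\eta)$ and put
\[
K_s=\frac s{\sqrt N}K\qquad\text{and}\qquad p(h)=\frac1{\sqrt N}\max_{w\in K}\inr{w,h}.
\]
Thus $p$ is a norm and $s\,p$ is the support function of $K_s$.

\begin{Lemma}\label{lem:det}
Let $A\ge1$ and $0<r\le s/(72A^2)$. Assume that $e_s\le r$ on $K$, that $Z\in\frac14K_s$, and that
\begin{equation}\label{eq:iso}
\big|\|h\|_N-|h|\big|\le A\,p(h)\qquad\text{for every }h\in\R^d.
\end{equation}
Then $\err(\hat t)\le19Ar$.
\end{Lemma}
\proof The first assumption says that $|u(y)|\le r$ and $|\inr{y,u(y)}|\le sr$ for $y\in K_s$.

We first show that $p(u(z))\le4r$ for $z\in\frac12K_s$. Since $M$ is convex and $\nabla M=u$, every $y\in K_s$ satisfies
\[
M(y)-M(0)\le\inr{y,u(y)}\le sr\qquad\text{and}\qquad M(0)-M(y)\le M(-y)-M(0)\le sr .
\]
So for $z,z'\in\frac12K_s$ one has $\inr{z',u(z)}\le M(z+z')-M(z)\le2sr$. The supremum over $z'$ gives the claim.

Next, let $\bar h$ be the minimizer of
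\[
h\mapsto\tfrac12|h-Z|^2+\Phi(h)+\tfrac s4\,p(h-\hat h),
\]
and put $v=\hat h-\bar h$. There is a subgradient $z'$ of $\frac s4p$ at $-v$ for which $Z-z'-\bar h\in\partial\Phi(\bar h)$. Such a subgradient satisfies $z'\in\frac14K_s$ and $\inr{z',v}=-\frac s4p(v)$. By \eqref{eq:kkt}, $\bar h=u(Z-z')$, and $Z-z'\in\frac12K_s$. Hence $|\bar h|\le r$ and $p(\bar h)\le4r$, and \eqref{eq:iso} gives $\|\bar h\|_N\le5Ar$.

Monotonicity of $\partial\Phi$ at the points $\hat h$ and $\bar h$ yields $\inr{\bar h+z'-\hat\Sigma\hat h,v}\ge0$. Therefore, using \eqref{eq:iso} for $v$,
\[
\tfrac s4p(v)+\|v\|_N^2\le\inr{\bar h,v}-\inr{\hat\Sigma\bar h,v}\le r|v|+5Ar\|v\|_N\le6Ar\|v\|_N+Ar\,p(v).
\]
As $Ar\le s/8$, it follows that $\frac s8p(v)+\|v\|_N^2\le6Ar\|v\|_N$. Thus $\|v\|_N\le6Ar$ and $p(v)\le72A^2r^2/s\le r$, and so $|v|\le7Ar$. We conclude that $|\hat h|\le8Ar$ and $\|\hat h\|_N\le11Ar$.
\endproof

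\noindent{\bf Proof of Theorem \ref{thm:main}(a).}
Let $K\in\cK(\eta)$ and take $V=K^\circ$. By Lemma \ref{lem:K} and \eqref{eq:mult2}, with probability at least $1-\delta/2$ one has $\sqrt NZ\in CL\sigma_\delta K$. This gives $Z\in\frac14K_s$ if $c_1=4CL$. By Lemma \ref{lem:K}, \eqref{eq:quad} with $x^2=\log(4/\delta)$, and homogeneity, \eqref{eq:iso} holds with $A=\max\{1,CL^2\}$ and probability at least $1-\delta/2$.

Set $c_2=1/(144A^2)$. For each $r$ with $r_*(s,\eta)<r\le2c_2s$, choose $K$ on which $e_s\le r$. Lemma \ref{lem:det} gives $\err(\hat t)\le19Ar$ with probability at least $1-\delta$. Now let $r$ decrease to $r_*(s,\eta)$.
\endproof

\begin{Remark}\label{rem:variants}
{\rm (i) If $\Lambda<\infty$, one may use \eqref{eq:mult1} in place of \eqref{eq:mult2}. Then (a) holds with $\eta=\delta\exp(-\Lambda^2/\sigma^2)$, and in the upper estimate of Theorem \ref{thm:examples} the term $\log(N/\delta)$ may be replaced by $\log(1/\delta)+\Lambda^2/\sigma^2$. For $\sigma=\|\xi\|_{L_2}$ and $q>2$ one has $\Lambda\le c(q)\|\xi\|_{L_q}$, so this covers the noise considered in \cite{LM}.

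(ii) If $t^*$ minimizes the risk only in $T$, then $m=\E\xi X$ need not vanish. Replacing $\Phi$ by $\Phi-\inr{m,\cdot}$ and $Z$ by $Z-m$ shows that (a) remains true with $u(z+m)$ in place of $u(z)$.}
\end{Remark}

\subsection{The lower estimate}
A single large value of the noise is known to spoil the empirical mean \cite{Cat}. We use such a value to make $Z$ point at a vector on which the denoiser does badly. The next lemma shows that a subgaussian design can produce such vectors often enough. Duality between subgaussian vectors and large convex sets also plays a part in recent work on Talagrand's convexity problem \cite{Song,HST}; the form needed here is elementary.

\begin{Lemma}\label{lem:dual}
If a closed set $\cB\subset\R^d$ meets every $K\in\cK(\eta)$, there is a probability measure $\nu$ on $\cB$ such that, for every unit vector $v$ and every $x\ge0$,
\[
\nu\big(\{w:|\inr{w,v}|\ge x\}\big)\le\frac4\eta\,e^{-x^2/2}.
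\]
\end{Lemma}
\proof Let $B'$ be a closed centred ball with $\gamma(B')\ge1-\eta/2$. The functions $\varphi_h(w)=e^{-|h|^2/2}\cosh\inr{w,h}$ are positive, even and convex, and their Gaussian mean is $1$. Let $\varphi$ be a finite convex combination of them. By Markov's inequality, $B'\cap\{\varphi\le2/\eta\}$ belongs to $\cK(\eta)$. Hence $\min_{\cB\cap B'}\varphi\le2/\eta$.

The probability measures on the compact set $\cB\cap B'$ form a weakly compact convex set. By the minimax theorem, one of them satisfies $\int\varphi_h\,d\nu\le2/\eta$ for all $h$. Take $h=xv$ and apply Markov's inequality.
\endproof

\begin{Lemma}\label{lem:construct}
Let $s=\sigma_\delta/6$, $\tau=s/\sqrt N$ and $\eta=\delta/N$. Let $\cB$ be a closed set that meets every $K\in\cK(\eta)$ and on which $e_s\le s$. There is a distribution in $\cD(L_0,\sigma)$ for which, with probability larger than $\delta$, some $w\in\cB$ satisfies
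\[
|\hat h|\ge\tfrac14|u(\tau w)|\qquad\text{and}\qquad\err(\hat t)\ge\tfrac14e_s(w).
\]
\end{Lemma}
\proof Take $\nu$ from Lemma \ref{lem:dual}, put $\alpha=8\eta\le1/16$, and let $\Sigma_\nu=\int ww^\top d\nu$. For a unit vector $v$,
\[
\alpha\inr{\Sigma_\nu v,v}\le\int_0^\infty2x\min\{\alpha,32e^{-x^2/2}\}\,dx=2\alpha\log(32/\alpha)+2\alpha\le1 .
\]
Hence $\Sigma_0=(I-\alpha\Sigma_\nu)/(1-\alpha)$ satisfies $0\preceq\Sigma_0\preceq\frac{16}{15}I$. Define $(X,\xi)$ as follows.
\begin{itemize}
\item With probability $1-\alpha$, $X$ is centred Gaussian with covariance $\Sigma_0$, and $\xi=0$.
\item With probability $\alpha$, $X=w$ is drawn from $\nu$, and $\xi=\eps\big(s\sqrt N+\inr{w,u(\tau w)}\big)$.
\end{itemize}
Then $X$ is isotropic. Its one-dimensional tails are at most $32e^{-x^2/2}+2e^{-x^2/3}$, so it is $L_0$-subgaussian. The sign $\eps$ ensures that $\E\xi X=0$. Since $e_s\le s$ on $\cB$, $\E\xi^2\le4\alpha Ns^2=32\delta s^2\le\sigma^2$.

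With probability $\frac12N\alpha(1-\alpha)^{N-1}\ge4\delta(1-8\delta)>2\delta$, exactly one observation is of the second kind and its sign is $+1$. Condition on this event, on the index of that observation (say $1$) and on $X_1=w$. Write $u=u(\tau w)$ and $\Sigma'=\frac1N\sum_{i\ge2}X_iX_i^\top$. The other observations are independent of $u$. By Markov's inequality, with conditional probability at least $1/2$,
\begin{equation}\label{eq:markov}
\inr{\Sigma'u,u}\le3|u|^2 .
\end{equation}

By the choice of $\xi_1$, the inclusions \eqref{eq:kkt} read
\[
\tau w-\tfrac1N\inr{w,\hat h-u}w-\Sigma'\hat h\in\partial\Phi(\hat h)\qquad\text{and}\qquad\tau w-u\in\partial\Phi(u).
\]
Monotonicity gives
\[
\tfrac1N\inr{w,\hat h-u}^2+|u|^2\le\inr{u,\hat h}+\inr{\Sigma'\hat h,u-\hat h}\le|u||\hat h|+\tfrac14\inr{\Sigma'u,u}.
\]
So, under \eqref{eq:markov},
\begin{equation}\label{eq:lowerkey}
\tfrac1N\inr{w,\hat h-u}^2+\tfrac14|u|^2\le|u||\hat h| .
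\end{equation}
This shows that $|\hat h|\ge|u|/4$. As $|u||\hat h|-|u|^2/4\le|\hat h|^2$, it also shows that
\[
\frac{|\inr{w,u}|}{\sqrt N}\le\frac{|\inr{X_1,\hat h}|}{\sqrt N}+|\hat h|\le\|\hat h\|_N+|\hat h| .
\]
\endproof

\noindent{\bf Proof of Theorem \ref{thm:main}(b) and (c).}
For (b), let $r=\frac12\min\{r_*(s,\eta),s\}$; we may assume that $r>0$. Suppose first that $|u(0)|\ge r$. Take $X=G$ and $\xi=0$. The computation leading to \eqref{eq:lowerkey}, with $w=0$ and $\Sigma'=\hat\Sigma$, gives $|\hat h|\ge|u(0)|/4$ with probability at least $2/3$.

Otherwise $e_s(0)<r$. Every $K\in\cK(\eta)$ is connected, contains $0$, and contains a point at which $e_s>r$. Since $e_s$ is continuous, $K$ meets $\cB=\{e_s=r\}$, and Lemma \ref{lem:construct} applies.

For (c), choose $K_0\in\cK(\eta)$ on which $e_s\le s$, and let
\[
\cB=\{w\in K_0:|u(\tau w)|\ge r_0(s,2\eta)/2\}.
\]
If $K\in\cK(\eta)$ then $K\cap K_0\in\cK(2\eta)$, so $K$ meets $\cB$. Apply Lemma \ref{lem:construct} again.
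\endproof

\begin{Remark}\label{rem:convex}
{\rm The convexity of $K$ in Definition \ref{def:r} is essential: $r_*$ is not comparable to a quantile of $e_s(G)$. Let $\log N\ll k\ll N\le m$, and take $\Psi=0$, $t^*=0$ and
\[
T=\{(x,y)\in\R^k\times\R^m:|x|/a+|y|/a'\le1\},\qquad a=\tau\sqrt k,\quad a'=4\tau k/\sqrt m .
\]
The projection of $(z_1,z_2)$ onto $T$ is $(0,a'z_2/|z_2|)$ whenever $z_2\ne0$ and $a|z_1|\le a'(|z_2|-a')$. Thus $e_s(G)\lesssim\tau k/\sqrt N$ with probability at least $1-Ce^{-ck}$.

On the other hand, if $\eta\le1/8$, every $K\in\cK(\eta)$ contains a pair of points $(x,\pm y)$ with $|x|\ge\sqrt k/2$. It then contains $(x,0)$, and so $r_0(s,\eta)\ge\tau\sqrt k/2$. This is larger by a factor of order $\sqrt{N/k}$.}
\end{Remark}

\section{Errors above the noise level}\label{sec:above}
When the error exceeds $\sigma$, the procedure is close to interpolating the data and another parameter takes over. Let $S=\{h:\Phi(h)\le\sigma^2\}$, a closed convex set containing $0$. For $\kappa>0$ put
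\[
R(\kappa)=\sup\big\{r>0:\ S\not\subset rB\ \text{ and }\ \ell_*(S\cap rB)\ge\kappa r\sqrt N\big\},
\]
with $\sup\emptyset=0$. By convexity, both conditions hold for every $0<r<R(\kappa)$. This is the quadratic fixed point $r_Q$ of \cite{LM}, computed for a sublevel set of the penalty and truncated at the radius of that set.

\begin{Theorem}\label{thm:above}
Assume that $\sigma>0$ and $\lambda(\Psi(t^*)-\inf_T\Psi)\le\sigma^2$.
\begin{enumerate}
\item[(a)] For $0<\delta<1$ there are $c_1,c_2>0$, depending only on $L$ and $\delta$, such that for every distribution in $\cD(L,\sigma)$, $\err(\hat t)\le c_1(\sigma+R(c_2))$ with probability at least $1-\delta$.
\item[(b)] There are absolute constants $\kappa_0$ and $L_0$ such that, if $10\sigma\le r<R(\kappa_0)$, then for some distribution in $\cD(L_0,\sigma)$, $|\hat t-t^*|\ge r/100$ with probability at least $2/5$.
\end{enumerate}
\end{Theorem}
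Hence, for fixed $\delta<2/5$, $\max\{\cE,\sigma\}$ lies between constant multiples of $\max\{R(\kappa_0),\sigma\}$ and $\max\{R(c_2),\sigma\}$. These two quantities differ only by a constant factor in the sample size.

\medskip
\proof The assumption means that $\Phi\ge-\sigma^2/2$.

(a) With probability at least $1-\delta/2$, $P_N\xi^2\le2\sigma_\delta^2$. On that event $J(\hat h)\le J(0)\le\sigma_\delta^2$. It follows that $\Phi(\hat h)\le\sigma^2/\delta$, so $\delta\hat h\in S$. It also follows that $P_N(\xi-\inr{X,\hat h})^2\le3\sigma_\delta^2$, so $\|\hat h\|_N\le4\sigma_\delta$.

Let $r=R(c_2)+\sigma$, which we may assume to be finite. If $S\subset rB$, then $|\hat h|\le r/\delta$ and we are done. Otherwise $r/\sqrt{2\pi}\le\ell_*(S\cap rB)<c_2r\sqrt N$. For $c_2$ small enough, \eqref{eq:quad} shows that with probability at least $1-\delta/2$, $\|h\|_N\ge r/2$ for all $h\in S$ with $|h|=r$. If $|\hat h|>r/\delta$, this applies to $h=r\hat h/|\hat h|$ and gives $|\hat h|\le2\|\hat h\|_N\le8\sigma_\delta$.

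\medskip
(b) We use the lower inclusion in the Gaussian Dvoretzky--Milman theorem \cite[Section 11.3]{Ver}. If $V$ is compact and convex, $0\in V$, and $\Gamma$ is an $n\times d$ standard Gaussian matrix, then with probability at least $0.99$, $\Gamma V$ contains the centred ball in $\R^n$ of radius $\ell_*(V)-C\rad(V)\sqrt n$, provided this is positive.

Choose $h_1\in S$ with $|h_1|=r$, and let $h_2$ minimize $\Phi$ on $(r/100)B$. Put
\[
x=10\sigma h_1/r^2,\qquad\Sigma=2I-xx^\top,\qquad h_3=\sigma\Sigma^{-1}x .
\]
Then $|x|\le1$, $I\preceq\Sigma\preceq2I$ and $|h_3|\le\sigma$. With probability $1/2$ let $(X,\xi)=(x,\sigma)$. With probability $1/2$ let $X$ be centred Gaussian with covariance $\Sigma$, and $\xi=-\inr{X,h_3}$. Then $X$ is isotropic and $L_0$-subgaussian, $\E\xi X=0$ and $\E\xi^2\le\sigma^2$.

With probability at least $1/2$, the proportion $\alpha$ of observations of the first kind is at least $1/2$. Condition on the kinds, and let $\mathbb X$ be the matrix whose rows are the Gaussian observations. The vector $h_4=h_3+0.1h_1+0.89h_2$ has norm at most $r$, so $|\mathbb Xh_4|\le15r\sqrt N$ with probability at least $0.99$. Apply the Dvoretzky--Milman theorem to $V=\Sigma^{1/2}(S\cap rB)$, noting that $\ell_*(V)\ge\ell_*(S\cap rB)\ge\kappa_0r\sqrt N$. If $\kappa_0$ is large enough, then with probability at least $0.98$ there is $h_5\in S\cap rB$ with $0.01\,\mathbb Xh_5=-\mathbb Xh_4$.

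The point $h'=0.1h_1+0.89h_2+0.01h_5$ fits all the Gaussian observations exactly. Also $|\inr{x,h'}-\sigma|\le0.2\sigma$, and by convexity
\[
\Phi(h')\le\Phi(h_2)+0.11(\sigma^2-\Phi(h_2))\le\Phi(h_2)+0.165\sigma^2 .
\]
Therefore $J(h')\le\Phi(h_2)+(0.02\alpha+0.165)\sigma^2$. In contrast, if $|h|\le r/100$ then $|\inr{x,h}|\le0.1\sigma$, and so $J(h)\ge\Phi(h_2)+0.405\alpha\sigma^2$. Since $\alpha\ge1/2$, no such $h$ minimizes $J$.
\endproof

\section{The three examples revisited}\label{sec:examples}
We first show how subdifferentials control $r_*$. The distance from a Gaussian vector to a scaled subdifferential is a familiar quantity in proximal denoising \cite{OH}. Note that in the next lemma $t^*$ is approximated in the Euclidean norm, whereas the sparsity equation requires approximation in the norm $\Psi$.

\begin{Lemma}\label{lem:subdiff}
Let $v\in T$, $\eta\le1/2$ and $\tau=s/\sqrt N$. Assume that $\dist(2\tau G,\frac\lambda2\partial\Psi(v))\le D$ with probability at least $3/4$, and put $\rho'=|v-t^*|+D+\tau\sqrt{\log(1/\eta)}$. Then
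\[
r_*(s,\eta)\le C\big(\rho'+(\rho')^2/s\big).
\]
\end{Lemma}
\proof Let $h=v-t^*$ and ${\cal G}=\frac\lambda2\partial\Psi(v)\subset\partial\Phi(h)$. The set $K_0$ of all $w$ for which both $2\tau w$ and $-2\tau w$ are within distance $D$ of ${\cal G}$ is closed, convex and symmetric, and $\gamma(K_0)\ge1/2$. Put $a=\sqrt{2\log(4/\eta)}$. Let $K$ be the intersection of $K_0+aB$, the slab $\{|\inr{w,h}|\le a|h|\}$ and a large ball. By Gaussian isoperimetry, $K\in\cK(\eta)$.

Let $z\in\tau K$ and $D'=D+2\tau a$. The points $\pm2z$ are within distance $D'$ of ${\cal G}$, and by convexity so is $z$. Since $u(h+g)=h$ for $g\in{\cal G}$ and $u$ is $1$-Lipschitz,
\[
|u(z)-h|\le D'+|h|\le C\rho' .
\]
Next choose $g\in{\cal G}$ with $|2z-g|\le D'$. Monotonicity gives $\inr{z-u(z)-g,u(z)-h}\ge0$, and therefore
\[
\inr{z,u(z)-h}\le\inr{2z-g-u(z),u(z)-h}\le C(\rho')^2 .
\]
As $|\inr{z,h}|\le\tau a|h|$, we get $\inr{z,u(z)}\le C(\rho')^2$. Finally, $u$ is monotone, so $-\inr{z,u(z)}\le\inr{-z,u(-z)}\le C(\rho')^2$.
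\endproof

We apply the lemma with $v=\cP(t^*)$. Write $\mu=\lambda/2$ and $g_0=t^*-v\in\mu\,\partial\Psi(v)$, so that $|g_0|=b$. We claim that in all three examples,
\begin{equation}\label{eq:claim}
\text{if }\lambda\ge C\omega\tau,\text{ one may take }D\le Cb .
\end{equation}

\noindent{\bf The LASSO and SLOPE.}
Write $\Psi(t)=\sum_j\beta_jt_j^\sharp$. The dual unit ball consists of the vectors $g$ with $\sum_{j\le i}g_j^\sharp\le\sum_{j\le i}\beta_j$ for all $i$. Let $I$ be the support of $v$ and $k=|I|$.

By a union bound, with probability at least $3/4$, $G_j^\sharp\le C\sqrt{\log(ed/j)}$ for all $j$. On that event $z=2\tau G$ satisfies $z_j^\sharp\le\mu\beta_j$ for all $j$. Let $g$ agree with $g_0$ on $I$, vanish on the $k$ coordinates outside $I$ where $|z_j|$ is largest (on all of them if there are fewer), and agree with $z$ elsewhere. The $j$-th largest coordinate of $g$ outside $I$ is at most $z^\sharp_{k+j}\le\mu\beta_{k+j}$ in absolute value. Hence $g/\mu$ is in the dual ball. Also $\inr{g,v}=\inr{g_0,v}=\mu\Psi(v)$, so $g\in\mu\,\partial\Psi(v)$. If $k=0$ then $g=z$. Otherwise
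\[
|z-g|\le b+2\Big(\sum_{j\le k}(z_j^\sharp)^2\Big)^{1/2}\le b+C\tau\sqrt{k\log(ed/k)}\le b+C\mu\beta_k\sqrt k .
\]
Deleting a coordinate $i\in I$ of $v$ decreases $\Psi$ by at least $\beta_k|v_i|$, so the subgradient inequality gives $|(g_0)_i|\ge\mu\beta_k$. As $g_0=t^*$ outside $I$,
\begin{equation}\label{eq:blower}
b^2\ge\mu^2k\beta_k^2+\sum_{j>k}\big((t^*)_j^\sharp\big)^2 .
\end{equation}
This proves \eqref{eq:claim}.

The formula for $b$ for the LASSO is the usual soft thresholding formula. For SLOPE, \eqref{eq:blower} is one half of \eqref{eq:slopebias}. For the other half, $g_0$ is the Euclidean projection of $t^*$ onto $\mu$ times the dual ball. This projection is $1$-Lipschitz. It maps a $k$-sparse vector to a $k$-sparse vector, whose squared norm is at most $\mu^2\sum_{j\le k}\beta_j^2\le2\mu^2k\log(ed/k)$.

\medskip\noindent{\bf The trace norm.}
Here $v$ is obtained by soft thresholding the singular values of $t^*$ at level $\mu$. This gives the formula for $b$, and shows that $b\ge\mu\sqrt k$ where $k$ is the rank of $v$. Let $v=U_1\Delta U_2^\top$ be a reduced singular value decomposition, and put $Q_i=I-U_iU_i^\top$.

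With probability at least $3/4$, the operator norm of $z=2\tau G$ is at most $C\tau\sqrt{m+n}\le\mu$. Then $g=\mu U_1U_2^\top+Q_1zQ_2$ belongs to $\mu\,\partial\Psi(v)$. The matrix $z-Q_1zQ_2$ has rank at most $2k$ and operator norm at most $2\mu$. Hence $|z-g|\le4\mu\sqrt k\le4b$, proving \eqref{eq:claim}.

\medskip\noindent{\bf Proof of Theorem \ref{thm:examples}.}
Let $\eta=\delta/N$, and let $s$ be either $\sigma_\delta/6$ or the smallest value allowed in Theorem \ref{thm:main}(a). If $c_1$ is large and $c_2$ is small, Lemma \ref{lem:subdiff} and \eqref{eq:claim} give $r_*(s,\eta)\le c(L)\rho$, and this is as small a multiple of $s$ as we wish. The upper estimate now follows from Theorem \ref{thm:main}(a), and the hypothesis of part (c) holds.

It remains to bound $r_0(s,2\eta)$ from below for $s=\sigma_\delta/6$. By Lemma \ref{lem:K}, every $K\in\cK(2\eta)$ contains $0$ and $w=c\sqrt{\log(N/\delta)}\,v/|v|$. A norm has the same subdifferential at $v$ and at its positive multiple $v+\tau w$. So $\cP(t^*+\tau w)=v+\tau w$, that is, $u(\tau w)=u(0)+\tau w$. Consequently $r_0(s,2\eta)\ge\max\{b,\tau|w|/2\}\ge c\rho$.
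\endproof

\section{Small-ball classes}\label{sec:smallball}
We return to the general setting of \cite{LM}. Let $F\subset L_2$ be a closed convex class that satisfies their small-ball condition with constants $\kappa$ and $\epsilon$, and put $\theta=\kappa^2\epsilon/16$. Let $f^*$ minimize the risk in $F$, let ${\cal L}_f$ be the excess squared loss, and let $\hat f$ be a regularized empirical minimizer.

For a convex class $H\subset F$ containing $f^*$, let $r(H)=\max\{r_Q(H,\kappa\epsilon/32),r_M(H,\theta/10,\delta/4)\}$ be the critical level from \cite[Definition 2.1]{LM}. It is monotone in $H$. Mendelson's theorem \cite{Men15}, in the form of \cite[Theorem 2.2]{LM}, implies the following for $r\ge r(H)$. With probability at least $1-\delta-2\exp(-N\epsilon^2/2)$, every $f\in H$ satisfies
\begin{equation}\label{eq:sb}
P_N{\cal L}_f\ge-\tfrac14\theta r^2\ \text{ if }\|f-f^*\|_{L_2}\le r,\qquad P_N{\cal L}_f\ge\tfrac34\theta r^2\ \text{ if }\|f-f^*\|_{L_2}=r .
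\end{equation}
Localizing to a sublevel set of the penalty, as is common in the analysis of convex procedures, makes the sparsity equation unnecessary.

\begin{Proposition}\label{prop:smallball}
Let $\Psi$ be a real-valued convex function on a linear space containing $F$, let $\lambda,r>0$, and put
\[
H=\big\{f\in F:\ \|f-f^*\|_{L_2}\le r,\ \ \lambda(\Psi(f)-\Psi(f^*))\le0.26\,\theta r^2\big\}.
\]
If $r\ge r(H)$ and $\lambda(\Psi(f^*)-\Psi(f))<\frac34\theta r^2$ on $H$, then $\hat f\in H$ on the event \eqref{eq:sb}.
\end{Proposition}
\proof Otherwise, let $f$ be the last point of the segment $[f^*,\hat f]$ that lies in $H$. By convexity, $P_N{\cal L}_f+\lambda(\Psi(f)-\Psi(f^*))\le0$. One of the two constraints defining $H$ is an equality at $f$, and in either case \eqref{eq:sb} shows that this expression is positive.
\endproof

This contains \cite[Theorem 3.2]{LM} in the form in which it is applied there. Indeed, let $\Psi$ be a norm, $r=r(\rho)$, $\Delta(\rho)\ge4\rho/5$ and $\frac38\theta r^2\le\lambda\rho<\frac12\theta r^2$. As shown in \cite[(3.2)]{LM}, if $f\in F$, $\Psi(f-f^*)=\rho$ and $\|f-f^*\|_{L_2}\le r$, then
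\[
\lambda(\Psi(f)-\Psi(f^*))\ge0.7\lambda\rho>0.26\,\theta r^2 .
\]
So $H$ lies inside the $\Psi$-ball of radius $\rho$ around $f^*$, and both hypotheses of the proposition follow. The conclusion $\hat f\in H$ gives $\Psi(\hat f-f^*)\le\rho$ and $\|\hat f-f^*\|_{L_2}\le r(\rho)$.

\section{Concluding Remarks}
We close by stating what is not settled.

\medskip
The first point concerns the $L_2$ error taken alone. Theorem \ref{thm:main} places it between $r_0$ and $r_*$, and so determines it when these are comparable, as in the three examples. Neither is the answer in general.

For $\Psi=0$, $t^*=0$ and $T=a'B$ in high dimension, the $L_2$ error is at most $a'$, while $r_*$ can be much larger. Now take $T=[-a,a]\times a'B$ with $a\le\sigma$, $a'$ tiny and the dimension so large that $\ell_*(a'B)\ge\kappa_0a\sqrt N$. Theorem \ref{thm:above}(b), applied at noise level $a/20$, gives an $L_2$ error of order $a$. Yet $r_0(s,\eta)\lesssim a'+s\sqrt{\log(1/\eta)/N}$. We do not have a formula for the $L_2$ error alone that covers all cases.

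\medskip
Second, suppose that the error exceeds the noise level and that $\lambda(\Psi(t^*)-\inf_T\Psi)>\sigma^2$. Theorem \ref{thm:main}(a) with a larger $s$ may still give an upper bound, and the proof of part (b) gives the lower bound $|u(0)|/4$. These need not match. This range includes basis pursuit with too few measurements.

\medskip
Finally, the two-sided estimates concern subgaussian designs and the worst case over a class of distributions. For a particular distribution the error can be smaller. In particular, when $\xi\in L_q$ for some $q>2$, the inequality of \cite{Men16} has a better dependence on $\delta$ than is possible under a variance assumption.

\end{document}
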